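\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{palatino,amsmath,amssymb,amsthm,enumerate,mdframed,tikz}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks,linkcolor=magenta,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newenvironment{mybox}
{\begin{mdframed}[hidealllines=true,backgroundcolor=gray!10]}{\end{mdframed}}
\newcommand{\HitSet}{\textnormal{\textsc{HitSet}}}
\newcommand{\Query}{\textnormal{\textsc{Query}}}
\newcommand{\pieces}{\operatorname{pieces}}

\title{Exact Distances under Multiple Edge Failures:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Duan and Ren [STOC'22] showed that exact distances in an undirected weighted graph can be reported under any $d$ edge failures by an oracle of size $O(dn^4)$ and query time $d^{O(d)}$. We give a short proof of their theorem. Most of the original proof is a three-stage search for two failure-free subtrees, one at each end of the answer path. We show that these subtrees need not be found: by a dimension count, one precomputed list of at most $(d+1)^2$ failure sets serves all pairs of subtrees at once. Our proof also lowers the size to $O(n^4)$, with a constant independent of $d$. The preprocessing time remains $n^{O(d)}$.
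\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

Links in a network break, but usually only a few are broken at any one time. It therefore pays to study the intact network in advance, so that questions about a slightly damaged copy can be answered without reading the graph again. The \emph{$d$-failure model} makes this precise: a graph is preprocessed once, and each query names at most $d$ failed elements.

We study distances under edge failures. The input is an undirected weighted graph $G=(V,E)$ with $n$ vertices and $m$ edges. A query consists of vertices $u,v$ and a set $D$ of at most $d$ edges, and asks for the distance between $u$ and $v$ once $D$ has been deleted.

\subsection{Previous Works}

For one failure \cite{DTCR08} and for two failures \cite{DP09}, there are exact oracles of nearly quadratic size and at most logarithmic query time, even in directed graphs. For general $d$, several trade-offs are known.
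\begin{enumerate}[(1)]
\item One may settle for approximate answers. Chechik, Cohen, Fiat, and Kaplan \cite{CCFK17} obtain stretch $1+\epsilon$ with size exponential in $d$. Haeupler, Long, Roeyskoe, and Saranurak \cite{HLRS26} obtain constant stretch with size polynomial in $d$.
\item Algebraic methods \cite{BS19,KS23} give exact answers for unweighted graphs or small integer weights, with query time polynomial in $n$.
\item Duan and Ren \cite{DR22} give exact answers for arbitrary weights, with size $O(dn^4)$ and query time $d^{O(d)}$. This is the theorem that we reprove.
\item Building on their method, Dey and Gupta \cite{DG24} reduce the size to $O(d^4n^2\log^2(nW))$ for integer weights in $[1,W]$. The query time becomes $(d\log(nW))^{O(d^2)}$, so this result does not imply the previous one.
\end{enumerate}

\paragraph{Where is the difficulty?} The oracle of \cite{DR22} finds a point in the middle of the answer path and recurses on both sides. The recursion is easy to analyse, but finding the point is not. The algorithm must first locate two ``clean'' vertices on the path, whose subtrees in the shortest path trees of $u$ and $v$ contain no failure. To do so, it builds contracted trees on the failures and performs three nested rounds of table lookups. Two of these rounds sort the edges they find into four and six cases, respectively.

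\begin{mybox}
\begin{problem}\label{prob}
Can the bounds of Duan and Ren be obtained without searching for clean vertices?
\end{problem}
\end{mybox}

\subsection{Our Results}

We show that they can, and that a factor of $d$ in the size can be saved as well.

\begin{mybox}
\begin{theorem}\label{thm:main}
For every undirected graph with non-negative edge weights and every $d\ge1$, there is a deterministic oracle of size $O(n^4)$ that reports exact distances under at most $d$ edge failures in time $(d+1)^{O(d)}$. The hidden constants are absolute. In particular, the query time is $O(1)$ for constant $d$.
\end{theorem}
\end{mybox}

In place of the search we use one round of lookups, whose correctness follows from a dimension count (Claim~\ref{claim:table}). For constant $d$, the whole subroutine is the single formula~\eqref{eq:hitset}.

Several ideas are taken from \cite{DR22}: recursing from the middle of the path, hitting the path with a worse failure set, indexing a table by four vertices, and protecting each end of the path by a failure-free tree path and subtree. Our contribution is to handle all the subtrees simultaneously. The tool for this, a greedily chosen basis, is standard in the theory of \emph{representative families} \cite{Lov77,Mon85,FLPS16}. In Section~\ref{sec:large} we also view a tree with failures as a few intervals of a traversal, as is done in connectivity oracles \cite{PT07,DP10}. Everything that we use is proved below.

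\subsection{Notation}

We assume that $G$ is simple and, by treating components separately, connected. Size is measured in words. A word holds a vertex name or a distance, and words can be added and compared in constant time.

To break ties, add $2^i\epsilon$ to the weight of the $i$-th edge. For small enough $\epsilon>0$, distinct edge sets get distinct weights, and all strict inequalities between the original weights of edge sets are preserved. Whenever we call a path \emph{shortest}, or compare how long two paths are, we use these perturbed weights. The symbols $w(x,y)$ and $|P|$ denote the \emph{original} weight of an edge and of a path; the oracle stores only original weights.

Let $G-D$ be the graph obtained by deleting the edges of $D$. We write $\pi_{G-D}(u,v)$ for its unique shortest path from $u$ to $v$, and $\pi(u,v)$ when $D=\varnothing$. A \emph{failure set} is a set of at most $d$ edges, and $V(D)$ is the set of endpoints of the edges in $D$. Two paths or edge sets \emph{meet} if they share an edge, and \emph{avoid} each other otherwise. A path without edges is \emph{trivial}.

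The paths $\pi(u,x)$, $x\in V$, form a tree $T_u$ rooted at $u$. We call them its \emph{root paths}, and write $T_u(y)$ for the subtree rooted at $y$.

\section{An Overview of the Proof}

\paragraph{Splitting the path.} The answer path $P=\pi_{G-D}(u,v)$ consists of at most $2d+1$ pieces, each an edge or a shortest path of $G$ \cite{ABKCM02}. Roughly speaking, we call the first piece the \emph{head}, the last piece the \emph{tail}, and the rest the \emph{core}. Splitting $P$ at a core edge leaves two paths with fewer pieces. It is thus enough to list polynomially many edges in $d$, one of which lies in the core, and to try them all recursively.

\paragraph{Hitting the core.} A failure set $F$ that makes $u$ and $v$ farther apart than $D$ does must meet $P$. If $F$ avoids the head and the tail, it meets the core. The head follows some failure-free root path $\pi(u,s)$ and then stays inside one failure-free branch hanging off that path (Figure~\ref{fig}). We can take $s$ to be $u$ or an endpoint of a failed edge, so $s$ can be guessed. The same goes for the tail, with a vertex $t$. The two branches, however, cannot be guessed, since there may be $\Omega(n)$ choices for each.

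\begin{figure}[ht]
\centering
\begin{tikzpicture}
\foreach \x in {1,2.2,3.4,7.6,8.8,10}
  \draw[fill=gray!12] (\x,0) -- ++(-0.45,-1.4) -- ++(0.9,0) -- cycle;
\foreach \x in {1,3.4,7.6}
  \node[red] at (\x,-1) {$\times$};
\draw (0,0) -- (4.2,0);
\draw (6.8,0) -- (11,0);
\draw[line width=1.8pt] (0,0) -- (2.2,0) -- (2.2,-1.1);
\draw[line width=1.8pt] (11,0) -- (8.8,0) -- (8.8,-1.1);
\draw[thick,dashed] (2.2,-1.1) .. controls (2.6,-2.5) and (8.4,-2.5) .. (8.8,-1.1);
\foreach \x/\lab in {0/u,4.2/s,6.8/t,11/v}
  \fill (\x,0) circle (2pt) node[above] {$\lab$};
\node at (1.3,0.3) {head};
\node at (9.7,0.3) {tail};
\node at (5.5,-1.85) {core};
\end{tikzpicture}
\caption{The paths $\pi(u,s)$ and $\pi(v,t)$ with their branches in $T_u$ and $T_v$. Crosses are failures. The two trees are drawn apart, although both span $V$.}
\label{fig}
\end{figure}

\paragraph{One list for all branches.} The statement ``$F$ avoids branch $i$ of $T_u$ and branch $j$ of $T_v$'' can be written as $p_F(i,j)\ne0$, for a polynomial $p_F$ of degree at most $d$ in each variable. We scan the failure sets that avoid $\pi(u,s)$ and $\pi(v,t)$, most damaging first, and keep a basis of their polynomials. At most $(d+1)^2$ sets are kept. If $p_D(i,j)\neq0$, then $p_F(i,j)\ne0$ for some kept $F$ that is at least as damaging as $D$. The query algorithm never needs to know $i$ or $j$.

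\section{The Exact Distance Oracle}\label{sec:oracle}

This section reduces Theorem~\ref{thm:main} to a subroutine $\HitSet$, along the lines of \cite{DR22}.

A \emph{piece} is a single edge or a non-trivial shortest path of $G$. Note that a non-trivial subpath of a piece is a piece. Let $\pieces(P)$ be the least number of pieces whose concatenation is $P$; this is $0$ for a trivial path. We need the restoration lemma of Afek, Bremler-Barr, Kaplan, Cohen, and Merritt, which \cite{DR22} uses as a black box. We recall the parity argument behind it for completeness.

\begin{theorem}[\cite{ABKCM02}]\label{thm:restoration}
If $P=\pi_{G-D}(u,v)$, then $\pieces(P)\le 2|D|+1$.
\end{theorem}
\begin{proof}
Repeatedly cut off from $P$ the minimal prefix that is not a shortest path of $G$. This gives $P=Q_1\cdots Q_\ell R$, where each $Q_i$ has at most two pieces and $R$ has at most one. Suppose that $\ell>|D|$, and let $Q_i'$ be the shortest path of $G$ with the same ends as $Q_i$. The incidence vectors of the sets $Q_i'\cap D$ are linearly dependent over $\mathbb F_2$. So, replacing $Q_i$ by $Q_i'$ for a suitable non-empty set of indices, we get a walk that is shorter than $P$ and uses each edge of $D$ an even number of times. The edges that it uses an odd number of times form a subgraph of $G-D$ in which exactly $u$ and $v$ have odd degree. This subgraph contains a $u$-$v$ path shorter than $P$, a contradiction.
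\end{proof}

For every path $P$ from $u$ to $v$ other than $\pi(u,v)$, fix a decomposition into $\pieces(P)$ pieces. The \emph{head} of $P$ is its first piece without the last edge of that piece. The \emph{tail} is its last piece without the first edge of that piece. The \emph{core} is the rest of $P$. (If there is only one piece, then $P$ is a single edge and equals its core.) The core is never empty, as it contains the two edges just left out. The head is a root path of $T_u$, and the tail, read backwards, is a root path of $T_v$.

\begin{claim}\label{claim:split}
Deleting a core edge from $P$ leaves two paths, each with fewer pieces than $P$.
\end{claim}
\begin{proof}
The part before the deleted edge has no edge of the last piece, and the part after it has no edge of the first piece.
\end{proof}

Call a failure set \emph{relevant} to $(u,v)$ if it meets $\pi(u,v)$ but does not disconnect $u$ from $v$. In Section~\ref{sec:hitset} we implement, in space $O(n^4)$, a procedure $\HitSet(u,v,D)$ with the following guarantees.
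\begin{enumerate}[(a)]
\item It returns $O(d^5)$ edges of $G$, in time polynomial in $d$.
\item If $D$ is relevant to $(u,v)$, then one of these edges is in the core of $\pi_{G-D}(u,v)$.
\end{enumerate}

\begin{algorithm}[H]
\caption{Answering a distance query}\label{alg}
\begin{algorithmic}[1]
\Function{Query}{$u,v,D,r$}
\State \textbf{if} $D$ avoids $\pi(u,v)$ \textbf{then return} $|\pi(u,v)|$ \label{line:base}
\State \textbf{if} $r=0$ \textbf{then return} $\infty$
\State $L\gets\infty$
\For{each edge of $\HitSet(u,v,D)\setminus D$ and each of its two orientations $(x,y)$}
\State $L\gets\min\{L,\ \Query(u,x,D,r-1)+w(x,y)+\Query(y,v,D,r-1)\}$
\EndFor
\State \textbf{return} $L$
\EndFunction
\end{algorithmic}
\end{algorithm}

To answer a query we call $\Query(u,v,D,2d+1)$. For line~\ref{line:base}, we store for all $u,v$ the number $|\pi(u,v)|$ and the adjacency matrix of the path $\pi(u,v)$. This takes space $O(n^4)$, and the test then takes time $O(d)$. The recursion has depth at most $2d+1$ and branching $O(d^5)$, so the query time is $(d+1)^{O(d)}$.

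\begin{theorem}\label{thm:correct}
If $\HitSet$ satisfies \textup{(b)}, then $\Query(u,v,D,2d+1)$ is the distance between $u$ and $v$ in $G-D$.
\end{theorem}
\begin{proof}
Every finite value of $\Query(u,v,D,r)$ is the weight of a $u$-$v$ walk in $G-D$, so the output is never too small. By Theorem~\ref{thm:restoration}, it remains to show that $\Query(u,v,D,r)\le|P|$ whenever $P=\pi_{G-D}(u,v)$ exists and $\pieces(P)\le r$. We use induction on $r$.

If $D$ avoids $\pi(u,v)$, then line~\ref{line:base} returns $|P|$. Otherwise $r\ge1$ and $D$ is relevant, so the loop tries some core edge $(x,y)$ of $P$, oriented along $P$. The parts of $P$ before and after this edge are $\pi_{G-D}(u,x)$ and $\pi_{G-D}(y,v)$. Each has at most $r-1$ pieces by Claim~\ref{claim:split}. By induction, $L\le|P|$ after this iteration.
\end{proof}

\section{The \texorpdfstring{\textsc{HitSet}}{HitSet} Structure}\label{sec:hitset}

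Fix $u$ and $v$. For a relevant failure set $F$, write $P_F=\pi_{G-F}(u,v)$, and let $F^+$ be $F$ together with one core edge of $P_F$. Thus $|F^+|\le d+1$.

\paragraph{Warm-up.} The following variant of the maximiser argument of \cite{DR22} tells us which sets are worth storing.

\begin{claim}\label{claim:worse}
Let $D$ and $F$ be relevant. If $P_F$ is at least as long as $P_D$, and $F$ avoids the head and the tail of $P_D$, then $F^+$ contains a core edge of $P_D$.
\end{claim}
\begin{proof}
If $F$ meets the core of $P_D$, we are done. Otherwise $P_D$ is a path in $G-F$ that is no longer than $P_F$. Hence $P_D=P_F$, and the extra edge of $F^+$ lies in its core.
\end{proof}

\subsection{The Data Structure}

For all $s,t\in V$ we define a set of edges $H[u,v,s,t]$.

Call $\pi(u,s)$ the \emph{trunk} of $T_u$. A \emph{branch} consists of an edge of $T_u$ that leaves the trunk, together with all tree edges below it. The trunk and the branches partition the edges of $T_u$, and a root path first follows the trunk and then enters at most one branch. Number the branches $1,2,\dots$. For $e\in E$, let $\alpha(e)$ be the number of the branch containing $e$, or $0$ if there is none. Define $\beta(e)$ in the same way from the tree $T_v$ with trunk $\pi(v,t)$. To each failure set $F$ assign the real polynomial
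\[
p_F(X,Y)=\prod_{e\in F}\bigl(X-\alpha(e)\bigr)\bigl(Y-\beta(e)\bigr).
\]

Now scan the relevant failure sets $F$ that avoid both trunks, from the longest $P_F$ to the shortest. \emph{Keep} $F$ if $p_F$ is not a linear combination of the polynomials of the sets kept so far. Let
\[
H[u,v,s,t]=\bigcup_{F\text{ kept}}F^+ .
\]
The kept polynomials are linearly independent and have degree at most $d$ in each variable, so there are at most $(d+1)^2$ of them. Therefore
\[
|H[u,v,s,t]|\le(d+1)^3 .
\]
Only this edge set is stored. The branches and polynomials play no role at query time.

Given a failure set $D$, say that $s$ \emph{shelters} a root path $Q$ of $T_u$ if $D$ avoids the trunk $\pi(u,s)$ and also the branch that $Q$ enters, if there is one. Sheltering in $T_v$ is defined in the same way.

\begin{claim}\label{claim:table}
Let $D$ be relevant. If $s$ shelters the head of $P_D$ in $T_u$ and $t$ shelters its tail in $T_v$, then $H[u,v,s,t]$ contains a core edge of $P_D$.
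\end{claim}
\begin{proof}
Let $i$ be the number of the branch that the head enters, or $-1$ if it enters none. Define $j$ likewise for the tail. By assumption, $D$ takes part in the scan and $p_D(i,j)\ne0$.

Whether or not $D$ is kept, $p_D$ is a linear combination of polynomials $p_F$ with $F$ kept and $P_F$ at least as long as $P_D$. One of them must have $p_F(i,j)\ne0$. This $F$ has no edge $e$ with $\alpha(e)=i$ or $\beta(e)=j$, and like every scanned set it avoids both trunks. So $F$ avoids the head and the tail of $P_D$, and Claim~\ref{claim:worse} applies.
\end{proof}

\subsection{The \texorpdfstring{\textsc{HitSet}}{HitSet} Algorithm}

It remains to name a few candidates for $s$ and $t$. We give two independent ways to do so. The first is the most direct and suffices for constant $d$. The second uses only part of the table and gives the bound for all $d$.

\subsubsection{Constant \texorpdfstring{$d$}{d}}

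\begin{claim}\label{claim:shelter}
Every root path $Q$ of $T_u$ that avoids $D$ is sheltered by some $s\in V(D)\cup\{u\}$.
\end{claim}
\begin{proof}
Among the $s\in V(D)\cup\{u\}$ for which $\pi(u,s)$ avoids $D$, choose one for which $\pi(u,s)$ shares the most edges with $Q$. Suppose that $Q$ enters a branch that meets $D$, and let $e$ be a topmost failed edge of this branch. The first edge of the branch lies on $Q$, so it is not $e$. The root path to the upper endpoint of $e$ therefore avoids $D$ and shares more edges with $Q$ than $\pi(u,s)$ does, a contradiction.
\end{proof}

The same holds in $T_v$. By Claims~\ref{claim:table} and~\ref{claim:shelter}, the set
\begin{equation}\label{eq:hitset}
\HitSet(u,v,D)=\bigcup_{s\in V(D)\cup\{u\}}\ \ \bigcup_{t\in V(D)\cup\{v\}}H[u,v,s,t]
\end{equation}
satisfies (b). It has at most $(2d+1)^2(d+1)^3$ edges, which gives (a). The table has size $O(d^3n^4)$. This completes the proof for constant $d$, which is the statement of \cite[Theorem~1.1]{DR22}.

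\subsubsection{Arbitrary \texorpdfstring{$d$}{d}}\label{sec:large}

Let $k=d^2$. Number the vertices of each tree $T_u$ by $0,\dots,n-1$ in preorder, so that every subtree $T_u(y)$ is an interval, and \emph{mark} the multiples of $k$. Store the numberings, subtree intervals, and parent edges, in space $O(n^2)$. Store $H[u,v,s,t]$ only when $s$ is marked in $T_u$ and $t$ is marked in $T_v$. If $k\le n$, these entries take space $O(n^2(n/k)^2d^3)=O(n^4)$. If $k>n$, there are $n^2$ entries of at most $m$ edges each, which is again $O(n^4)$.

Given $D$, call a vertex $x$ of $T_u$ \emph{alive} if $\pi(u,x)$ avoids $D$. The other vertices form a union of at most $d$ subtrees. So the alive vertices form at most $d+1$ maximal intervals, which we find by sorting. Let $N_u$ consist of the first $k$ and the last $k$ vertices of each such interval (all of it, if it has fewer than $k$). Define $N_v$ from $T_v$ in the same way. Now $\HitSet(u,v,D)$ returns
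\begin{itemize}
\item the parent edges in $T_u$ of the vertices of $N_u\setminus\{u\}$, and those in $T_v$ of $N_v\setminus\{v\}$;
\item the edges of $H[u,v,s,t]$, for all marked $s\in N_u$ and marked $t\in N_v$.
\end{itemize}
Each of $N_u$ and $N_v$ has $O(d^3)$ vertices, at most $2(d+1)$ of them marked, so (a) holds. Guarantee (b) follows from Claim~\ref{claim:table} and the next claim, applied at both ends of $P_D$.

\begin{claim}
Let $D$ be relevant. Either the parent edge of some vertex of $N_u\setminus\{u\}$ is a core edge of $P_D$, or some marked $s\in N_u$ shelters the head of $P_D$.
\end{claim}
\begin{proof}
If the head is trivial, take $s=u$. Otherwise the first piece of $P_D$ has at least two edges, so it is a root path $\pi(u,a)$. The vertex $a$ is alive, and its parent edge is a core edge. We may thus assume that $a\notin N_u$. Then the alive interval containing $a$ has marked vertices $s_1,s_2\in N_u$ with $s_1<a<s_2$.

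Let $s\in\{s_1,s_2\}$ be one whose root path shares the most edges with $\pi(u,a)$. Since $s$ is alive, the trunk $\pi(u,s)$ avoids $D$. Suppose that the head enters a branch, and let $y$ be its first vertex off the trunk. By the choice of $s$, the interval $T_u(y)$ contains $a$ but neither $s_1$ nor $s_2$. It therefore lies between $s_1$ and $s_2$, so all its vertices are alive. Their parent edges make up the branch, which thus avoids $D$.
\end{proof}

Together with Section~\ref{sec:oracle}, this proves Theorem~\ref{thm:main}.

\section{Conclusions and Open Problems}

We have reproved the theorem of Duan and Ren, with size $O(n^4)$ for every $d$, by replacing their search for clean vertices with a basis chosen during preprocessing. The argument does not settle the following questions, all of which go back to \cite{DR22}.
\begin{enumerate}
\item Our table is built by scanning all failure sets, which takes $n^{O(d)}$ time. Can sets with the property in Claim~\ref{claim:table} be found in time $n^{O(1)}$, with an exponent independent of $d$?
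\item Can the nearly quadratic size of \cite{DG24} be combined with a query time that depends only on $d$?
\item Is there a comparable oracle for vertex failures? Our bound on the recursion depth comes from Theorem~\ref{thm:restoration}, which is specific to edge failures.
\end{enumerate}

\end{document}
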